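\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\begin{document}
\title{Kochen-Specker Sets with Projectors of Any Rank Need Eighteen Projectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\emph{We prove that every Kochen-Specker (KS) set in a finite-dimensional Hilbert space contains at least 18 projectors, whatever their ranks. The bound is sharp, and it extends the Peres conjecture, recently settled for rays, to arbitrary projective measurements. The proof combines three rules on ranks with two known computer-assisted classifications. We also construct an irreducible three-qubit KS set of 25 rank-2 projectors in 13 bases that has no rank-1 counterpart. The previous example with this property has 30 projectors in 15 bases.}
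\end{abstract}

\emph{Keywords}: Kochen-Specker theorem; Contextuality; Higher-rank projectors; Peres conjecture; Three-qubit.

\section{Introduction}\label{Sec1}
The Kochen-Specker (KS) theorem \cite{KS} rules out noncontextual assignments of outcomes to quantum measurements. It is proved by exhibiting a KS set, a finite set of projectors that admits no such assignment. Each projector is one yes-no test, regardless of its rank, so it is natural to ask how few projectors suffice.

For rank-1 projectors, or rays, the answer is known. Cabello, Estebaranz and Garc\'ia-Alcaine found a KS set of 18 rays in dimension four \cite{CEG}, and Peres conjectured that no smaller set exists \cite{Peres}. Xu, Chen and G\"uhne established the bound in dimensions five and above \cite{XCG}, and Bu, Wu and Xu recently closed the last complex case \cite{BWX}. Projectors of higher rank are named in \cite{XCG} as a direction left open.

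Higher rank can shorten a proof. Starting from the three-qubit rays of Kernaghan and Peres \cite{KP}, Toh obtained KS sets of 30 rank-2 projectors in 15 bases \cite{Toh}. Waegell and Aravind gave three-qubit proofs of mixed rank \cite{WA12} and showed that a bounded number of projectors suffices in all large dimensions \cite{WA17}. Xu, Yu and Kleinmann proved that one of Toh's sets cannot be imitated by rays \cite{XYK}. Thus the general problem does not reduce to the rank-1 problem. They also showed that state-independent contextuality of any kind needs at least nine projectors of arbitrary rank. Our main result determines the exact minimum for KS sets.

\begin{theorem}\label{main}
For every finite $d$, every KS set of projectors on $\mathbb C^d$ has at least 18 members. The ranks are arbitrary and need not be equal.
\end{theorem}

Sec.~\ref{Sec2} gives the definitions and the two results that we quote. Sec.~\ref{Sec3} reduces Toh's 30 projectors and 15 bases to 25 and 13, while keeping the property found in \cite{XYK}. Theorem~\ref{main} is proved in five steps in Sec.~\ref{Sec4}. We discuss its scope in Sec.~\ref{Sec5} and conclude in Sec.~\ref{Sec6}.

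\section{Kochen-Specker sets and two known classifications}\label{Sec2}
Let $V$ be a finite set of distinct nonzero projectors on $\mathbb C^d$. A \emph{basis} is a subset of $V$ whose sum is the identity $I$. Its members are mutually orthogonal. A \emph{colouring} of $V$ is a selection of members that meets every basis and contains no orthogonal pair. We call $V$ a \emph{KS set} if it has no colouring. This includes parity proofs and all other sets for which the rule ``exactly one member in each basis'' already fails.

A \emph{GHZ proof} consists of a vector $\psi\ne0$, a finite set of rays and a family of \emph{contexts}. Each context is a set of mutually orthogonal rays whose span contains $\psi$, and it is required that no set of pairwise nonorthogonal rays meets every context.

\begin{fact}[\cite{XCG}; {\cite[Sec.~3.1]{BWX}}]\label{ghz}
A GHZ proof, in any dimension, has at least ten rays. If it has exactly ten, then, after labelling the rays $\mathtt 1,\dots,\mathtt 9,\mathtt A$ suitably, its contexts include one of the families
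\begin{align*}
H_3&:\ \mathtt{157},\ \mathtt{149},\ \mathtt{379},\ \mathtt{36A},\ \mathtt{48A},\ \mathtt{25A},\ \mathtt{268A};\\
H_4&:\ \mathtt{157},\ \mathtt{149},\ \mathtt{379},\ \mathtt{36A},\ \mathtt{48A},\ \mathtt{268},\ \mathtt{25};\\
H_5&:\ \mathtt{1234},\ \mathtt{1567},\ \mathtt{2589},\ \mathtt{368A},\ \mathtt{479A}.
\end{align*}
\end{fact}

These are the three faithful types of \cite{BWX}, written out as lists. The first two are realized by $\psi=1000$ and
\begin{gather*}
\mathtt3=1100,\quad \mathtt4=1010,\quad \mathtt5=1001,\quad \mathtt1=11\bar1\bar1,\quad \mathtt7=1\bar11\bar1,\\
\mathtt9=1\bar1\bar11,\quad \mathtt6=1\bar111,\quad \mathtt8=11\bar11,\quad \mathtt A=1\bar1\bar1\bar1,
\end{gather*}
where $\bar1=-1$, with $\mathtt2=111\bar1$ for $H_3$ and $\mathtt2=100\bar1$ for $H_4$. In $H_5$ the rays and contexts correspond to the edges and vertices of the complete graph on five vertices.

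\begin{fact}[\cite{AOW}]\label{aow}
Every graph on at most 17 vertices with no four-cycle has an independent set meeting all its triangles, with exactly one exception up to isomorphism. The exception has 17 vertices.
\end{fact}

We need the exception explicitly. Let $G_{17}$ consist of the edges $\mathtt{79}$ and $\mathtt{9B}$ and the eleven triangles
\[
\mathtt{123},\ \mathtt{567},\ \mathtt{BCD},\ \mathtt{EI7},\ \mathtt{4GB},\ \mathtt{FJH};\qquad
\mathtt{345},\ \mathtt{DE1},\ \mathtt{IJG},\ \mathtt{CH6},\ \mathtt{2F9}.
\]
It is obtained by deleting two vertices from a 19-vertex diagram of Pavi\v ci\'c et al.\ \cite{PMMM}, and it has no four-cycle. Suppose that quantities $x_v$ sum to $1$ on every triangle. Adding the first six equations and subtracting the last five gives
\begin{equation}\label{g17}
2x_{\mathtt7}+2x_{\mathtt B}=1+x_{\mathtt9}.
\end{equation}
For values in $\{0,1\}$, this forces the value $1$ on $\mathtt9$ and on one of its neighbours. Hence $G_{17}$ is the exception in Fact~\ref{aow}.

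\section{A Concrete Example: Twenty-Five Rank-Two Projectors}\label{Sec3}
Let $X,Y,Z$ be the Pauli matrices. The two-qubit operators
\[
M_1=I\otimes X,\quad M_2=Z\otimes\frac{X+Y}{\sqrt2},\quad M_3=X\otimes X,\quad M_4=Y\otimes\frac{X-Y}{\sqrt2}
\]
are traceless Hermitian involutions with $M_1M_2M_3M_4=iI$. Put $M_{j+4}=M_j$, $U_0=I$ and $U_j=M_1\cdots M_j$, so that $U_{j+4}=iU_j$. On three qubits define
\[
A_j=\begin{pmatrix}0&U_j^\dagger\\U_j&0\end{pmatrix},\qquad
B_j=A_{j-1}A_j=\begin{pmatrix}M_j&0\\0&U_{j-1}M_jU_{j-1}^\dagger\end{pmatrix}.
\]
These are again traceless Hermitian involutions. In particular $A_{j-1}$ and $A_j$ commute. Moreover,
\begin{equation}\label{twist}
B_{j+4}=B_j,\qquad A_8=-A_0.
\end{equation}
For $j=1,\dots,8$, let $a_j,b_j,c_j,d_j$ be the joint eigenprojectors of $(A_{j-1},A_j)$ for the signs $(+,+)$, $(+,-)$, $(-,+)$, $(-,-)$. Each has rank 2. In each of the first twelve bases of Table~\ref{T1}, the two pairs add up to the two eigenprojectors of the indicated observable.

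\begin{table}[!h]
\caption{A KS set of 25 rank-2 projectors in 13 bases.\label{T1}}
\begin{center}
\begin{tabular}{|c|cc|cc||c|cc|cc|}
\hline
$A_1$&$a_1$&$c_1$&$c_2$&$d_2$&$A_8$&$b_8$&$d_8$&$c_1$&$d_1$\\
$A_2$&$a_2$&$c_2$&$c_3$&$d_3$&$B_1$&$b_1$&$c_1$&$a_5$&$d_5$\\
$A_3$&$a_3$&$c_3$&$c_4$&$d_4$&$B_2$&$a_2$&$d_2$&$b_6$&$c_6$\\
$A_4$&$a_4$&$c_4$&$c_5$&$d_5$&$B_3$&$a_3$&$d_3$&$b_7$&$c_7$\\
$A_5$&$a_5$&$c_5$&$c_6$&$d_6$&$B_4$&$a_4$&$d_4$&$b_8$&$c_8$\\
$A_6$&$b_6$&$d_6$&$a_7$&$b_7$&pure&$a_1$&$b_1$&$c_1$&$d_1$\\
$A_7$&$a_7$&$c_7$&$c_8$&$d_8$&&&&&\\
\hline
\end{tabular}
\end{center}
\end{table}

This passage from observables to pure and hybrid bases follows \cite{KP,Toh,WA12}. The observables form an arrangement on the Wagner graph in the sense of Arkhipov \cite{Ark}.

\begin{proposition}\label{example}
Table~\ref{T1} is a parity proof with 25 distinct rank-2 projectors, which generate the full matrix algebra of three qubits. No assignment of rays in $\mathbb C^4$ to its labels makes all 13 quadruples orthogonal.
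\end{proposition}

\begin{proof}
The label $c_1$ occurs four times and the other 24 occur twice, whereas the number of bases is odd. So there is no colouring. The projector with index $j$ and signs $(s,t)$ has range $\{(x,sU_{j-1}x):M_jx=stx\}$. These ranges are distinct, because $M_1,\dots,M_4$ have distinct eigenspaces and $U_{j+4}=iU_j$.

The generated algebra contains every $A_j$. Since $A_0$ and $A_4$ generate all operators on the first qubit, it contains every $I\otimes M_j$. The $M_j$ in turn generate $I\otimes X$, $X\otimes I$ and, through $M_2\pm M_1M_2M_1$, also $Z\otimes X$ and $Z\otimes Y$. This gives the full algebra.

Suppose that rays in $\mathbb C^4$ realize the table. Any two labels with the same index share a basis, so the rays with index $j$ extend to a basis $a_j,b_j,c_j,d_j$. Define $A_{j-1}$ and $A_j$ from this basis with the signs above. By the table, the definitions are consistent, and the traceless involutions $A_j$ and $B_j=A_{j-1}A_j$ satisfy \eqref{twist}. Hence $J=A_jA_{j+4}$ is the same for $j=0,\dots,4$. Comparing $j=0$ with $j=4$ gives $J=-J^{-1}$, so $A_jJA_j=-J$ for these $j$.

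Thus $A_0,\dots,A_4$ interchange the eigenspaces $E_\pm$ of $J$ for the eigenvalues $\pm i$, and both have dimension two. For $j=1,\dots,4$, the operator $B_j$ preserves $E_\pm$ and commutes with $A_j$. Its two restrictions therefore have equal trace, which must be zero, and so $\det(B_j|_{E_+})=-1$. Taking determinants on $E_+$ in $B_1B_2B_3B_4=J$ gives $1=-1$.
\end{proof}

Rays in higher dimension do not help either. The five classes
\begin{gather*}
\{c_1,a_2,a_3,a_4,d_6\},\quad \{c_2,c_4,a_5,b_6,c_7,b_8\},\quad \{d_1,d_2,c_3,c_5,b_7,c_8\},\\
\{a_1,d_3,d_4,d_5,c_6,a_7\},\quad \{b_1,d_8\}
\end{gather*}
partition the labels, and each meets every basis at most once. For $d\ge5$, selecting each class with probability $1/d$, and nothing otherwise, reproduces the probabilities of rays in the maximally mixed state (cf.\ \cite{RH}). So the exclusivity graph defined by Table~\ref{T1} requires higher rank for state-independent contextuality. This is the property proved for Toh's graph in \cite{XYK}.

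\section{The Lower Bound: Steps of the Proof}\label{Sec4}
Suppose that Theorem~\ref{main} is false. Let $n\le17$ be the least size of a KS set, and fix a dimension $d$ in which it is attained. Among the KS sets of size $n$ on $\mathbb C^d$, choose $V$ with the least sum of ranks. Every proper subset of $V$ then has a colouring.

Write $r(v)=\operatorname{rank}(v)/d$. Orthogonal members are called \emph{adjacent}, or \emph{neighbours}. The set of neighbours of $v$ is $N(v)$, its size is the \emph{degree} of $v$, and $N[v]=N(v)\cup\{v\}$.

\subsection*{Step 1: Consequences of minimality}

\begin{lemma}\label{red}
\begin{enumerate}
\item[(a)] No two distinct members satisfy $u\le v$.
\item[(b)] A member outside a basis is nonorthogonal to at least two members of that basis.
\item[(c)] Every member lies in a basis and has a neighbour outside each basis that contains it. Every basis has at least three members.
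\item[(d)] Distinct members $u,v$ have $N[u]\ne N[v]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Replace $v$ by $v-u$. The new set has a colouring by minimality. Selecting $v$ whenever $u$ or $v-u$ is selected colours $V$.

(b) A nonzero projector cannot be orthogonal to a whole basis. If it is orthogonal to all members but one, it is bounded above by that one, contrary to (a).

(c) If $v$ lies in no basis, a colouring of $V\setminus\{v\}$ colours $V$. If $N[v]$ is itself a basis, it is the only basis through $v$. We can then colour $V\setminus\{v\}$ and add $v$ if that basis has not been met. The last assertion now follows from (b).

(d) If $N[u]=N[v]$, then $u$ and $v$ are orthogonal and lie in the same bases. Replace them by $u+v$, colour the smaller set, and select $u$ whenever $u+v$ is selected.
\end{proof}

\subsection*{Step 2: At most six members have a common eigenvector}
For $\psi\ne0$, let $D(\psi)$ be the set of members having $\psi$ as an eigenvector. If $\psi$ is in the range of $v$, then $N[v]\subseteq D(\psi)$. A colouring of $W\subseteq V$ \emph{agrees with} $\psi$ if it selects $v\in W\cap D(\psi)$ exactly when $v\psi=\psi$. The next proof starts from the conversion of KS sets into GHZ proofs used for rays in \cite{CEG,XCG,BWX}.

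\begin{lemma}\label{ten}
If $W\subseteq V$ and $|W\setminus D(\psi)|\le10$, then $W$ has a colouring that agrees with $\psi$. In particular, $|D(\psi)|\le n-11\le6$ for every $\psi\neq0$, and all degrees are at most five.
\end{lemma}

\begin{proof}
Let $W\subseteq V$ have no colouring that agrees with $\psi$, and put $R=W\setminus D(\psi)$. Consider the rays spanned by the vectors $v\psi$, $v\in R$. Each basis $C\subseteq W$ with no member fixing $\psi$ gives a context, since $\sum_{v\in C\cap R}v\psi=\psi$. Orthogonal projectors give orthogonal rays. A set of pairwise nonorthogonal rays meeting all these contexts would therefore yield, together with the members fixing $\psi$, a colouring of $W$ that agrees with $\psi$. So the rays form a GHZ proof.

By Fact~\ref{ghz}, $|R|\ge10$. Taking $W=V$ shows that all degrees are at most six. If $|R|=10$, the ten rays are distinct, and some bases of $V$ intersect $R$ in one of the patterns $H_3,H_4,H_5$. We exclude each pattern.

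In $H_3$, the member $\mathtt6$ is orthogonal to $\mathtt2$ and $\mathtt A$. By Lemma~\ref{red}(b), the basis extending $\mathtt{25A}$ has a member outside $R$. Together with $\mathtt2,\mathtt3,\mathtt4,\mathtt5,\mathtt6,\mathtt8$, this gives $\mathtt A$ seven neighbours.

In $H_5$, every member of $R$ has six neighbours in $R$, so the five quadruples are complete bases. They make $R$ a parity proof. Thus $V=R$, which contradicts $|V\setminus D(\phi)|\ge10$ for $\phi$ in the range of a member.

To treat $H_4$, call three members $a,b,c$ a \emph{loop} if each two of them lie in a basis that omits the third. Fix these three bases. By Lemma~\ref{red}(b), each contains two members nonorthogonal to the omitted one; call these \emph{pendants} of the loop. The six pendants are distinct, because each is orthogonal to exactly the two loop members in its basis. So each loop member has degree six, and its neighbours are exactly the other two loop members and four pendants.

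The pattern $H_4$ contains the loops $\mathtt{179}$ and $\mathtt{68A}$, so it suffices to show that $V$ has no loop. Suppose that $\{a,b,c\}$ is one. Take $W=V$ and $\psi$ in the range of $a$. Then $n=17$, and $R=V\setminus N[a]$ carries the pattern $H_4$, which supplies two more loops.

No member of one of these three loops is adjacent to a member of another. For $\mathtt{179}$ and $\mathtt{68A}$ this holds because the pendants of $\mathtt{179}$ in $R$ are $\mathtt3,\mathtt4,\mathtt5$. The member $a$ has no neighbour in $R$. Each of $b,c$ has only two neighbours in $R$, whereas a pendant of $\mathtt{179}$ or $\mathtt{68A}$ lying outside $R$ has at least three.

Hence each of the three loops has its six pendants among the eight remaining members. As $18>2\cdot8$, some member is a pendant of all three. It is adjacent to six loop members and to another pendant, so it has degree at least seven, a contradiction.
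\end{proof}

\subsection*{Step 3: The shape of the bases and three rules on ranks}
Two bases share at most one member. Otherwise their union has at least six members by Lemma~\ref{red}(b), and it equals $N[v]$ for every common member $v$, contrary to Lemma~\ref{red}(d).

Call a basis of size three a \emph{triad} and one of size four a \emph{tetrad}. Since degrees are at most five, a member is either \emph{private}, lying in one basis, or \emph{shared}, lying in exactly two. In the second case the bases are two triads, or a triad and a tetrad. A member shared by a triad and a tetrad has no neighbours outside them. A basis is \emph{isolated} if all its members are private. A \emph{component} is the union of a maximal family of bases linked through common members.

\begin{lemma}\label{ext}
Let $S$ be a colouring of a component $K$. If $\psi\ne0$ is annihilated by all neighbours of $S$ outside $K$, then $|K\cup D(\psi)|\le6$. Consequently, if $|K|\ge4$, then $S$ has at least two neighbours outside $K$.
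\end{lemma}

\begin{proof}
If $|K\cup D(\psi)|\ge7$, Lemma~\ref{ten} gives a colouring of $V\setminus K$ that agrees with $\psi$. Adding $S$ colours $V$, which is impossible. For the second assertion, note that $K\ne V$. If $S$ has at most one neighbour outside $K$, take a basis $C$ disjoint from $K$ that contains this neighbour, if there is one. Choose $\psi$ in the range of another member of $C$. Then $C\subseteq D(\psi)$ and $|K\cup C|\ge7$.
\end{proof}

Three consequences follow.
\begin{itemize}
\item No component consists of exactly two triads, since their common member would colour it and has at most one further neighbour.
\item Every basis is a triad or a tetrad. A larger basis would be isolated, and its members would have degree at least six.
\item Each member of an isolated tetrad $T$ has exactly two neighbours $x,y$ outside $T$, and
\begin{equation}\label{span}
r(x)+r(y)+r(z)\ge1\qquad\text{for every }z\in V\setminus(T\cup\{x,y\}).
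\end{equation}
Otherwise $x,y,z$ would annihilate a common nonzero vector.
\end{itemize}
In particular, if $V$ has a tetrad, then some member has degree five, and $n=17$.

Call a member \emph{heavy} if $r(v)\ge1/3$ and \emph{light} otherwise. Every triad has a heavy member. A triad is \emph{balanced} if all its members have $r=1/3$, so every unbalanced triad has a light member.

\begin{lemma}\label{rules}
The following three rules hold.
\begin{enumerate}
\item[] \emph{Rule 1 (R1):} If $v$ has degree five and $u$ is not adjacent to $v$, then $r(v)\le r(u)$.
\item[] \emph{Rule 2 (R2):} If two triads share a member, their other four members have equal ranks.
\item[] \emph{Rule 3 (R3):} If $\{a,b,c\}$ is a triad and $v$ is a neighbour of $a$ outside it, then $r(v)\le\min\{r(b),r(c)\}$.
\end{enumerate}
Moreover, if the ranges of two distinct members have a nonzero common vector, then both members have degree three and $V$ has an unbalanced triad.
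\end{lemma}

\begin{proof}
If R1 failed, $u$ would annihilate some $\psi\neq0$ in the range of $v$, giving $|D(\psi)|\ge7$.

Now let the ranges of $c\ne v$ have a nonzero common vector, so that $|N[c]\cup N[v]|\le6$. Take bases $C\ni c$ and $C'\ni v$. They are distinct.

\emph{Suppose first that $C$ and $C'$ share a member $w$.} If $C$ is a tetrad, then $|C\cup C'|=6$, so the neighbour of $c$ outside $C$ lies in the triad $C'$. This contradicts Lemma~\ref{red}(b), since $c$ is also adjacent to $w$. By symmetry both bases are triads, say $C=\{w,b,c\}$ and $C'=\{w,y,v\}$. Lemma~\ref{red}(b,c) gives a member $x\notin C\cup C'$ with
\[
N(c)=\{w,b,x\},\qquad N(v)=\{w,y,x\}.
\]
The operator $bx=(I-w)x=yx$ is nonzero by Lemma~\ref{red}(a). So the ranges of $b$ and $y$ also have a nonzero common vector. The same argument gives $N(b)=\{w,c,x'\}$ and $N(y)=\{w,v,x'\}$ for some $x'\notin C\cup C'$. Colour $V\setminus\{v,y\}$, and let $v$ copy $c$ and $y$ copy $b$. This colours $V$, so this case is impossible.

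R2 follows. Indeed, if triads $\{w,b,c\}$ and $\{w,y,v\}$ had $r(v)>r(b)$, some nonzero vector in the range of $v$ would be annihilated by $b$ and would lie in the range of $c$.

\emph{Suppose next that $C$ and $C'$ are disjoint.} Then they are triads. By Lemma~\ref{red}(b,c) we can write $C=\{a,b,c\}$ and $C'=\{x,y,v\}$ with
\[
N(c)=\{a,b,x\},\qquad N(v)=\{x,y,a\}.
\]
We claim that $r(v)<r(b)$.

The ranges of $a$ and $x$ intersect trivially. Otherwise the same reasoning gives $N(a)=\{b,c,v\}$ and $N(x)=\{y,v,c\}$. We could then colour $V\setminus\{a,c,x,v\}$, add $c$ if $b$ is not selected, and add $v$ if $y$ is not selected.

Let $u$ project onto the sum of the ranges of $a$ and $x$. It is orthogonal to $c$ and $v$, and $r(u)=r(a)+r(x)$. Hence
\[
b'=u-a,\qquad b''=I-u-c,\qquad y'=u-x,\qquad y''=I-u-v
\]
are projectors with $b=b'+b''$ and $y=y'+y''$. If $b''=0$ then $v\le c$, and if $y''=0$ then $c\le v$. Both are excluded by Lemma~\ref{red}(a), so
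\begin{equation}\label{strict}
r(b)>r(x),\qquad r(y)>r(a).
\end{equation}

Assume that $y$ is private. Replace $b,y,v$ by $b',b'',y'$. This lowers the sum of ranks without increasing the size, so the new set has a colouring. It contains the basis $\{c,b'',x,y'\}$. Select $b$ if $b'$ or $b''$ is selected, $y$ if $y'$ is selected, and $v$ if $c$ or $b''$ is selected. Every basis of $V$ is then met. No orthogonal pair is selected, because $b',b''\le b$ and $y'\le y$, while $c$ and $b''$ are orthogonal to $a,x,y'$. This is a contradiction.

Therefore $y$ is shared. It is not adjacent to $a$, by Lemma~\ref{red}(b), so R1 and \eqref{strict} give it degree at most four. Its second basis is thus a triad, and R2 yields $r(v)=r(x)<r(b)$. This proves the claim, and with it the last assertion of the lemma.

Finally, if R3 failed with $r(v)>r(b)$, the ranges of $v$ and $c$ would have a nonzero common vector. We would be in the disjoint case with the same $a,b,c$, where $r(v)<r(b)$.
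\end{proof}

Let $U$ be the union of the balanced triads. By R2 it is disjoint from every unbalanced triad. We record two observations.

\begin{enumerate}
\item[(H)] \emph{If one heavy member is chosen in each of some unbalanced triads, the chosen members are pairwise nonadjacent and have no neighbours in $U$.} By R3, a heavy member of an unbalanced triad has only light neighbours outside that triad. Two adjacent chosen members would therefore both lie in two distinct triads.
\item[(L)] \emph{If all members of a tetrad are light, a heavy member has at most one neighbour in it.} If a heavy $v$ were adjacent to $t_1$ and $t_2$ in $\{t_1,t_2,t_3,t_4\}$, then $r(v)>r(t_3)$ would give a nonzero common vector in the ranges of $v$ and $t_4$. But $t_4$ has degree at least four.
\end{enumerate}

\subsection*{Step 4: Excluding at most one tetrad}

\emph{Case 1: all triads are balanced.} By Lemma~\ref{rules}, distinct members have trivially intersecting ranges. In a four-cycle of the orthogonality graph, the two opposite pairs span orthogonal subspaces, so the four values of $r$ sum to at most $1$.

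If there is no tetrad, there is therefore no four-cycle, and the graph is $G_{17}$ by Fact~\ref{aow}. Every triangle is a basis, so \eqref{g17} holds for the projectors. Multiplying it by $x_{\mathtt9}$ gives $0=2x_{\mathtt9}$, a contradiction.

If there is one tetrad $T$, its members have $r\le1/3$. This is clear for shared members, and it follows from R3 and Lemma~\ref{red}(c) for private ones. Delete a member of $T$ of least rank. It has $r\le1/4$ and so is private. For any four remaining members, the values of $r$ sum to at least $3/4+1/3>1$. The remaining graph has 16 vertices and no four-cycle. By Fact~\ref{aow} it has an independent set meeting every triangle, including the rest of $T$. This set colours $V$.

\medskip
\emph{Case 2: some triad is unbalanced.} If there is no tetrad, colour the proper subset $U$ and apply (H) to colour $V$. So let $T$ be the only tetrad.

At least three members lie outside $T\cup U$. This is clear if an unbalanced triad is disjoint from $T$. Otherwise take an unbalanced triad $\{t,b,c\}$ with $t\in T$, labelled so that $t$ or $c$ is light. A neighbour of $b$ outside this triad is light by R3, and it is not in $T$ by Lemma~\ref{red}(b). Together with $b$ and $c$ it gives the three members. By Lemma~\ref{ten}, for every $t\in T$ there is a colouring $S_t$ of $U$ that avoids $N(t)$ and contains $t$ if $t\in U$.

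\emph{Suppose that $T$ shares a member $t$ with a triad $C$.} Then $N[t]=T\cup C$, and every other triad has at most one member in $N[t]$. Select $t$ and $S_t$. In each unbalanced triad other than $C$, select a heavy member outside $N[t]$ if there is one. Any triad left over has the form $C'=\{g,e,f\}$, where $g\in N(t)$ is heavy and $e,f\notin N[t]$ are light. By R2, $e$ and $f$ are private.

At most one triad is left over. Indeed, if $g\in T$, then $g$ has degree five, and R1 places every light member in $T\cup C'$. If $g\in C$, then R2 makes $g$ the only heavy member of $C$. If $C'$ exists, select $e$. Its neighbours outside $C'$ are light by R3, and $t$ is not among them. Together with (H), this shows that we have coloured $V$.

\emph{Suppose that $T$ is isolated.} Call a member \emph{forced} if it is the only heavy member of a triad. If some $t\in T$ has no forced neighbour, then every unbalanced triad has a heavy member not adjacent to $t$. These members, together with $t$ and $S_t$, colour $V$.

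So every member of $T$ has a forced neighbour. A triad with a forced member contains two light members, and each member of $T$ is adjacent to at most one of them. By R1, all members of $T$ are light. By (L), there are four distinct forced members adjacent to $T$, and by R1 they have degree at most four. Since each has a neighbour in $T$, each is private. The other members of their triads are private by R2. We obtain four isolated triads, which together with $T$ cover 16 members. The seventeenth member then lies in no basis, contrary to Lemma~\ref{red}(c).

\subsection*{Step 5: Excluding two or more tetrads}
Let $k\ge2$ be the number of tetrads, and let $E$ be the set of members outside them. Tetrads are disjoint and $n=17$, so $(k,|E|)$ is $(2,9)$, $(3,5)$ or $(4,1)$.

\medskip
\emph{Light tetrads.} Let $t$ be a shared member of a tetrad, or any member of an isolated tetrad. It has degree five and at most one neighbour in any other tetrad. In the first case this holds because $N[t]$ is the union of its two bases, and in the second case by \eqref{span}. By R1, $r(t)$ is at most the value of $r$ on each of three members of another tetrad. Hence $t$ is light. In particular, the heavy members of triads lie in $E$.

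Call a tetrad \emph{light} if all its members are light. Call a triad \emph{simple} if one member lies in a tetrad and the other two are private. Suppose that a tetrad meets a triad $\{t,b,c\}$ in $t$, and that $b$ is shared. Then $b$ is light if it lies in a tetrad, and otherwise $c$ is light by R2. In either case R3 shows that the tetrad is light. Thus every tetrad is light or meets a simple triad.

\medskip
\emph{Clusters.} A \emph{cluster} is a maximal family of triads linked through members common to two triads. Its \emph{size} is the number of its members in $E$.

By R2, a cluster that meets a tetrad is either a single triad or a \emph{pair} of triads whose common member is heavy and whose other four members are light. It has at most one member in each tetrad, by Lemma~\ref{red}(b).

A cluster that meets no tetrad is a component, so it has one triad or at least three. In the latter case some triad has two shared members, and R2 makes the whole cluster balanced. Three triads cannot meet pairwise, by Lemma~\ref{red}(b). Hence three triads cover at least seven members, and four cover at least eight.

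\medskip
\emph{The selection procedure.} Let $S$ consist of a colouring of $U$ and one heavy member of each unbalanced triad. By (H), $S$ contains no adjacent pair. It meets every triad, and it has exactly one member in each cluster of size less than seven. Call a member of a tetrad \emph{free} if it has no neighbour in $S$. Free members are private, and by (L) a light tetrad has at least $4-|S|$ of them.

Starting from $S$, we modify the selection so as to \emph{serve} each tetrad, that is, to select one of its members. Let a cluster $X$ meet an unserved tetrad $T$. To \emph{exchange $X$ for $T$}, remove the selected member of $X$ and select the member common to $X$ and $T$. If $X$ is a pair, also select a light member of its second triad. For this we take a member of an unserved tetrad if possible, and a private member otherwise. One of these choices is available in every exchange made below.

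A selected member shared by a triad and a tetrad causes no conflict, since it has no neighbours outside its two bases. A private light member of a pair has only light neighbours outside its triad, by R3. It can therefore conflict only with another selected private light member.

We use the following completion rule. \emph{If the exchanges select no private member and leave $m\le3$ tetrads unserved, each with at least $m$ free members, then $V$ has a colouring.} This is clear for $m\le1$. Recall that a free member has at most two neighbours outside its tetrad. For $m=2$, failure would give two members of one tetrad adjacent to the same two members of the other, contrary to Lemma~\ref{red}(d). For $m=3$, select any free member of the first tetrad. The other two tetrads then retain at least two available members each, or at least one and three. Both cases admit a nonadjacent choice.

\medskip
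\emph{Case $k=4$.} There is one cluster, and $|S|=1$. No triad is simple, so all tetrads are light. Exchange the cluster for a tetrad it meets. No private member is selected, because the only member of $E$ is heavy. The completion rule applies.

\medskip
\emph{Case $k=3$.} Here $|S|$ is the number of clusters, and their sizes sum to five. Call a cluster \emph{small} if its size is at most two. A cluster of size one is a triad meeting two tetrads. A cluster of size two is a simple triad, or a pair meeting all three tetrads. If such a pair is exchanged first, it serves two tetrads. Thus none of the following exchanges selects a private member.

Suppose that $|S|\le3$. We can serve at least $|S|-1$ tetrads. For $|S|=2$, exchange the small cluster. For $|S|=3$, the sizes are $(1,1,3)$ or $(1,2,2)$. Reserve a cluster of size one and exchange another small cluster. If this serves only one tetrad, the reserved cluster serves a second. Next serve each unserved tetrad that is not light through one of its simple triads. At most $4-|S|$ tetrads remain, all light, and the completion rule applies.

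Suppose that $|S|\ge4$. All clusters are small, and at least three have size one. Let $X_0$ be one of size one, meeting $T_1$ and $T_2$, and let $T_3$ be the third tetrad. If $T_3$ is isolated, two clusters of size one serve $T_1$ and $T_2$. At most three members of $S$ remain selected, so by (L) some member of $T_3$ can be added. If $T_3$ is not isolated, exchange a cluster for it first. If this does not also serve $T_1$ or $T_2$, serve one of them with an unused cluster of size one other than $X_0$. Then $X_0$ serves the last tetrad. In every case $V$ is coloured.

\medskip
\emph{Case $k=2$.} Let the tetrads be $T$ and $T'$. There are three possibilities.

(i) \emph{Distinct clusters $X$ and $X'$ meet $T$ and $T'$, respectively.} Exchange $X$ for $T$. If $T'$ is still unserved, exchange $X'$ for $T'$. If both exchanges select a private member, then the second triad of $X$ has two private light members. By Lemma~\ref{red}(b), one of them is not adjacent to the private member selected in $X'$. Choosing it colours $V$.

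(ii) \emph{Some cluster meets a tetrad, but (i) fails.} After possibly interchanging the tetrads, either $T'$ is isolated, or one cluster meets both tetrads and no other cluster meets either. In both cases $T'$ is light. Exchange a cluster $X$ for $T$. We are done if this also serves $T'$. Otherwise, any private member needed in the exchange can be chosen in two ways, and so can be made nonadjacent to a prescribed private member of $T'$. It is enough to find a private member of $T'$ with no neighbour among the remaining members of $S$.

If $T'$ is isolated, every cluster has size at least two. The clusters other than $X$ have total size at most seven, so they contain at most three members of $S$. The required member exists by (L).

If $X$ is a pair meeting both tetrads, it has size three. The other clusters are two single triads, so $|S|=3$ and $T'$ has a free member.

If $X$ is a single triad meeting both tetrads, then $T\cup X\cup T'$ is a component with nine members. It is coloured by the member of $T\cap X$ and a private member $w\in T'$. Taking $\psi$ in the range of $w$ contradicts Lemma~\ref{ext}.

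(iii) \emph{Both tetrads are isolated.} Both are then light. Taking $z\in T'$ in \eqref{span} shows that every member of $T$ has a neighbour with $r>1/3$. So some triad is unbalanced. As the cluster sizes sum to nine, the clusters are three single triads. Thus $|S|=3$, and there are free members $w\in T$ and $w'\in T'$.

Suppose that $w$ and $w'$ are adjacent. The other neighbour $x$ of $w$ outside $T$ has $r(x)>1/3$ and lies in a triad $\{x,b,c\}$. Taking $z=b$ and $z=c$ in \eqref{span} gives $r(b),r(c)\le r(w')<1/3$. Hence $x\in S$, although $w$ is free. Therefore $w$ and $w'$ are not adjacent, and $S\cup\{w,w'\}$ colours $V$.

\medskip
Steps 4 and 5 exclude every possible number of tetrads. This proves Theorem~\ref{main}. \qed

\section{Discussion}\label{Sec5}
Tensoring the 18 rays of \cite{CEG} with an identity gives a KS set of 18 projectors in every dimension divisible by four. By Theorem~\ref{main}, 18 is the exact minimum in all these dimensions. In particular, it is the minimum for three qubits, whether one uses only rank-2 projectors, mixes ranks 1 and 2 as in \cite{Toh}, or allows all ranks.

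The proofs for rays \cite{XCG,BWX} use the fact that every basis has $d$ members, which separates the problem by dimension. For general projectors, triads and tetrads can occur together in arbitrarily large dimension, and distinct projectors can have intersecting ranges. Steps 3 to 5 deal with these possibilities. Facts~\ref{ghz} and~\ref{aow} are the only external inputs. Both were established with computer assistance, and the equality case of Fact~\ref{ghz} comes from the recent preprint \cite{BWX}. The argument given here involves no further computation.

The tensor-product set is reducible and has an obvious rank-1 counterpart, unlike the set in Table~\ref{T1}. The least size of a rank-2 three-qubit KS set with no such counterpart now lies between 18 and 25, and we do not determine it. We also do not classify the higher-rank KS sets with exactly 18 members. Theorem~\ref{main} does not address the weaker, inequality-based notion of state-independent contextuality studied in \cite{XYK}.

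\section{Conclusion}\label{Sec6}
No choice of finite dimension or ranks yields a KS set with fewer than 18 projectors, so the Peres conjecture holds for all projective measurements in finite dimension. Higher rank does permit proofs that rays cannot reproduce, and for three qubits 25 rank-2 projectors in 13 bases are enough for such a proof.

\end{document}
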